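\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\C}{cap}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Transience of the vacant set at criticality for random interlacements among weakly correlated obstacles}
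\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set $\V^u$ of random interlacements on $\Z^d$, $d\ge3$, percolates for $u<u_*$, and its infinite component is now known to be transient in this entire range. The transition is expected to be continuous, and the Harris criterion suggests that it remains so when a sparse independent set of obstacles with summable correlations is removed from $\V^u$. We show that the latter is false, even for positively associated obstacles. For every $u_\circ\in(0,u_*)$ we construct a stationary, positively associated set $\Ob$ of arbitrarily small density, with covariances at most $|x|^{-2d+o(1)}$, such that $\V^u\setminus\Ob$ has only finite components for $u>u_\circ$, whereas at $u=u_\circ$ the origin lies in a transient component with almost the unperturbed probability. The same holds for Bernoulli site percolation. Thus the recent theorem $\theta(p_c)=0$ does not extend to positively associated models with summable correlations.
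\end{abstract}

\section{Introduction and the main result}
\label{S1}

\subsection{Introduction}

Random interlacements form an increasing family $\I^u$, $u\ge0$, of random subsets of $\Z^d$, $d\ge3$, obtained from a Poisson cloud of doubly infinite random walk trajectories. They were introduced by Sznitman \cite{Sz10} in order to study how a random walk fragments a large graph. The law of the vacant set $\V^u=\Z^d\setminus\I^u$ is determined by
\begin{equation}\label{eq:law}
\P[K\subseteq\V^u]=e^{-u\C(K)},\qquad K\subset\Z^d\text{ finite},
\end{equation}
where $\C$ denotes capacity. Its correlations decay slowly:
\begin{equation}\label{eq:corr}
\Cov(\one_{0\in\V^u},\one_{x\in\V^u})\sim c(u)\,|x|_2^{2-d}\qquad\text{as }|x|_2\to\infty .
\end{equation}
Let $\theta(u)$ be the probability that the origin lies in an infinite component of $\V^u$. By \cite{Sz10,SS09} there is $u_*\in(0,\infty)$ such that $\theta(u)>0$ for $u<u_*$ and $\theta(u)=0$ for $u>u_*$.

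For several years the geometry of the infinite component was understood only for small $u$. Drewitz and Erhard \cite{DE16} proved that it is transient for $u\le(1-\varepsilon)u_*$ in high dimensions, and asked how close to $u_*$ such results can be pushed. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST} have since shown that the transition is sharp, and Goswami, Rodriguez and Shulzhenko \cite{GRS} have established local uniqueness for all $u<u_*$. Together with the heat kernel bounds of \cite{Sa17}, this yields transience in the whole supercritical phase. What remains is the critical level itself, where no infinite component is expected.

For Bernoulli percolation the corresponding statement is now a theorem. Kozma and Nitzan \cite{KN24} reduced it to a correlation inequality, which was proved in 2026, see \cite{Le26,Op26} and the expositions \cite{BR26,Go26,Jo26}. Wu and Yang \cite{WY26} gave another proof, and Feng \cite{Fe26} obtained polynomial decay of the critical one-arm probability. These arguments rest on exact inequalities for product measures. It is natural to ask whether continuity already follows from the softer properties on which the theory of correlated percolation is built: symmetry, positive association and decay of correlations.

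The physics literature makes a prediction here. According to the criterion of Harris \cite{Ha74}, as extended by Weinrib and Halperin \cite{WH83}, weak disorder with summable correlations does not affect critical behavior if the correlation length exponent exceeds $2/d$. For correlations as in \eqref{eq:corr} the predicted exponent is $\max\{\frac2{d-2},\frac12\}$, see \cite{We84}, so the condition holds for all $d\ge3$. It is believed to hold for Bernoulli percolation as well. Removing a sparse set of obstacles with summable correlations should therefore leave both transitions continuous.

\subsection{Main result}

A random set is positively associated if any two increasing events are nonnegatively correlated. A connected subset of $\Z^d$ is transient if simple random walk on it is transient. Let $W$ be a stationary random set in which the origin percolates with probability $\theta_W>0$. We say that $W$ \emph{has local giants} if, along some sequence $L\to\infty$ and with probability tending to one, a single component of $W\cap[-6L,6L]^d$ contains at least $\frac56\theta_WL^d$ points of each of the cubes $Lx+[0,L)^d$, $x\in\{-1,0,1\}^d$.

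\begin{theorem}\label{thm:main}
Let $d\ge3$, $u_\circ\in(0,u_*)$ and $\varepsilon>0$. There is a random set $\Ob\subset\Z^d$, independent of the interlacements, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Ob$ is a factor of an i.i.d.\ field. It is positively associated, its law is invariant under all automorphisms of $\Z^d$, $\P[0\in\Ob]\le\varepsilon$, and
\[
0\le\Cov(\one_{0\in\Ob},\one_{x\in\Ob})\le|x|^{-2d+o(1)}\qquad\text{as }|x|\to\infty .
\]
\item With probability at least $\theta(u_\circ)-\varepsilon$, the origin lies in a transient component of $\V^{u_\circ}\setminus\Ob$. Moreover, $\V^{u_\circ}\setminus\Ob$ has local giants.
\item For every $u>u_\circ$, all components of $\V^u\setminus\Ob$ are a.s.\ finite, and the radius of the component of the origin has a tail that decays faster than any power.
\end{enumerate}
\end{theorem}

The percolation probability of $\V^u\setminus\Ob$ thus jumps at its critical level $u_\circ$, and the critical phase is transient. By (a), the covariances of $\V^u\setminus\Ob$ still satisfy \eqref{eq:corr}, with the constant multiplied by $\P[0\notin\Ob]^2$. The long range dependence of $\V^u$ is not the cause of the jump.

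\begin{theorem}\label{thm:bern}
Theorem \ref{thm:main} remains true if $\V^u$ is replaced by Bernoulli site percolation on $\Z^d$ with parameter $e^{-u}$, and $u_*$ by $-\log p_c$.
\end{theorem}

In this setting the exponent $2d$ in (a) is the largest one compatible with (b) and (c).

\begin{proposition}\label{prop:opt}
Let $\V^u$ be as in Theorem \ref{thm:bern}. Let $\Ob$ be an independent, stationary, positively associated set with covariances $O(|x|^{-a})$ for some $a>2d$. If $\V^u\setminus\Ob$ has local giants, then $\V^{u'}\setminus\Ob$ percolates for some $u'>u$.
\end{proposition}

\subsection{Discussion}

We do not decide whether $\theta(u_*)=0$ for the unperturbed vacant set. Theorem \ref{thm:main} shows that a proof cannot rely only on symmetry, positive association and \eqref{eq:corr}. Theorem \ref{thm:bern} shows that the theorem for Bernoulli percolation does not survive in stationary, positively associated environments whose covariances are summable by a wide margin. We do not know whether a discontinuous transition without local giants can occur when $a>2d$.

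Discontinuous percolation transitions are known for the one-dimensional $1/|x|^2$ model \cite{AN86}, on logarithmic wedges \cite{CC86}, for fractal percolation \cite{CCD88} and on certain unimodular random graphs \cite{AH18}. We are not aware of an earlier example in a stationary, positively associated environment on $\Z^d$ with summable covariances.

The main difficulty is the decay of correlations. To stop percolation above $u_\circ$ we want closed surfaces on all scales, but surfaces of diameter $L$ placed with intensity $L^{-d}$ produce covariances of order at least $L^{-2}$. We therefore build large surfaces almost entirely out of smaller ones. On each scale, space is covered by cubic walls which have a few \emph{doors}. A wall closes only those of its sites which lie in doors of all smaller scales. A wall of diameter $L$ typically has only $L^{o(1)}$ such sites, yet closing them makes it impassable away from its own doors.

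The threshold is created by \emph{sieves}. These are thin shells pierced by long channels, so numerous that many channels are vacant at level $u_\circ$, but typically none at a given higher level. A sieve is switched on only inside nested doors of many larger scales. This hardly affects the covariances, but every long path has to pass through such places.

The competition between the length and the number of channels is the mechanism familiar from logarithmic wedges \cite{CC86}. To glue clusters by comparing volumes, which keeps the relevant events monotone, we follow Drewitz, R\'ath and Sapozhnikov \cite{DRS14}. The remaining tools are the decoupling inequality of Popov and Teixeira \cite{PT15} and standard Peierls and renormalization arguments.

\medskip
Section \ref{S2} collects notation and known facts, and defines $\Ob$. In Section \ref{S3} we deduce Theorems \ref{thm:main} and \ref{thm:bern} from three propositions, which are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. Two standard estimates and Proposition \ref{prop:opt} are proved in the appendices.

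\section{Notation and introduction to the model}
\label{S2}

Throughout, $d\ge3$, $u_\circ\in(0,u_*)$ and $\varepsilon>0$ are fixed. We abbreviate $\theta=\theta(u_\circ)$ and $\delta=\min\{\varepsilon,\theta/6\}$.

\subsection{Basic notation}

We write $|\cdot|$ for the $\ell^\infty$-norm, which is used for all distances and diameters, and $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$. Paths and components refer to nearest neighbor adjacency. For a unit vector $e\in\Z^d$, let $\HH(z,e)=\{x\in\Z^d:(x-z)\cdot e\ge0\}$. For $W\subseteq\Z^d$ and $f:\Z^d\to\R$, put
\[
\|f\|_W^2=\sum_{\{x,y\}\subseteq W,\ |x-y|_1=1}(f(x)-f(y))^2 .
\]
If $x$ and $y$ are joined by a path of $k$ steps in $W$, then $|f(x)-f(y)|\le\sqrt k\,\|f\|_W$. If there is $R<\infty$ such that $|f(x)|\le R\|f\|_W$ for all finitely supported $f$, then $x$ lies in a transient component of $W$, see \cite[Chapter 2]{LP16}.

We write $g_U$ for the average of a function $g$ over a finite set $U$. The following estimate is proved in Appendix \ref{SA}.

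\begin{lemma}\label{lem:lattice}
Let $U\subset\Z^d$ be a rectangular box each of whose sides has between $k$ and $K$ points, and let $y_1,\dots,y_j\in U$ have mutual distances at least $2k$. Then, for all $g$,
\[
\sum_{y\in U}(g(y)-g_U)^2\le K^2\|g\|_U^2,\qquad
\frac1j\sum_{i=1}^j(g(y_i)-g_U)^2\le C\Big(\frac1j+\frac{K^2}{k^d}\Big)\|g\|_U^2 .
\]
\end{lemma}

Constants $c,C$ depend only on $d$, $u_\circ$ and $\varepsilon$, and may change from line to line. The construction has three further integer parameters, chosen in this order: $n_0$, then $L_{n_0}\ge2^{n_0^4}$ (in Section \ref{S4.1}), and then $n_1>n_0$ (in Lemma \ref{lem:half}). The constants $c,C$ do not depend on them. We take $n_0$ so large that the elementary inequalities below involving $n$, $c$ and $C$ hold for all $n\ge n_0$. Constants implicit in $O(\cdot)$ may depend on all parameters.

\subsection{Random interlacements}
\label{S2.2}

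We refer to \cite{Sz10} for the construction of the decreasing family $(\V^u)_{u\ge0}$. Besides \eqref{eq:law}, we use only the following facts.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $\V^u$ is invariant under the automorphisms of $\Z^d$ and ergodic under translations \cite{Sz10}, and it is positively associated \cite{Te09b}.
\item\label{V2} The function $\theta(\cdot)$ is continuous on $[0,u_*)$ \cite{Te09a}.
\item\label{V3} Let $u<u_*$. With probability tending to one as $L\to\infty$, any two components of $\V^u\cap B(0,L)$ of diameter at least $L/10$ are connected in $\V^u\cap B(0,2L)$ \cite[Theorem 1.1]{GRS}.
\item\label{V4} An event depending on $\V^u\cap B(0,r)$ and its translate by $x\neq0$ have covariance at most $C(d,u,r)|x|^{2-d}$ \cite[(2.15)]{Sz10}.
\item\label{V5} Let $\phi_1,\phi_2$ be increasing $[0,1]$-valued functions depending on two finite sets at distance $s\ge1$, one of which has diameter at most $r$. For $\eta\in(0,1)$ and $u'=(1+\eta)u$, by \cite[Theorem 1.1]{PT15},
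\[
\E[\phi_1(\I^u)\phi_2(\I^u)]\le\E[\phi_1(\I^{u'})]\,\E[\phi_2(\I^{u'})]+C(r+s)^de^{-c\eta^2us^{d-2}} .
\]
\item\label{V6} One has $\C(K)\le|K|$. A straight segment of $h\ge2$ sites has capacity at least $ch/\log h$. If $K_1,\dots,K_k$ have mutual distances at least $s\ge1$ and union $K$, then $\C(K)\ge\sum_i\C(K_i)-C|K|^2/s$.
\end{enumerate}
The bounds in \ref{V6} are standard consequences of the facts that $\C(K)$ is the sum of the escape probabilities from the points of $K$ and that the Green function is at most $C(1+|x|)^{-1}$.

\subsection{Definition of the obstacles}
\label{S2.3}

The letters $m,n$ denote integers, while $\nu$ ranges over $\{n_0,n_0+\frac12,n_0+1,\dots\}$. For $n>n_0$ define the scales
\begin{equation}\label{eq:scales}
L_{n-1/2}=\ell_n=n^{10}L_{n-1},\qquad L_n=2^{n^3}\ell_n .
\end{equation}
They satisfy
\begin{equation}\label{eq:growth}
L_{n-1}\ge2^{n^4/5},\qquad\log_2L_n=\tfrac14n^4+O(n^3).
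\end{equation}
Let $\LL_\nu=L_\nu\Z^d$, with its own nearest neighbor structure. For $x\in\LL_\nu$ consider the lattice cubes $Q_\nu(x)=x+[0,L_\nu)^d$ and $Q^+_\nu(x)=x+[-L_\nu,2L_\nu)^d$.

Define $\lambda=\lambda(d)$ by
\begin{equation}\label{eq:lambda}
2d\,(2e^{-\lambda})^{25^{-d}}=e^{-1}.
\end{equation}
For $n>n_0$, let $\Xi_n\subset\Z^d$ contain each site with probability $1-\exp(-\lambda L_n^{-d})$, independently over sites and over $n$, and independently of the interlacements. Its points are the \emph{centers} of generation $n$.

We define random sets $\U_n$ recursively, starting from $\U_{n_0}=\emptyset$. Suppose that $\U_{n-1}$ has been defined. A \emph{channel} of generation $n$ is a segment $T_n(x,e)=\{x+ie:0\le i<n^2\}$. Put
\[
q_n=\P[T_n(0,e_1)\subseteq\V^{u_\circ}\setminus\U_{n-1}].
\]
Let $N_n$ be the smallest power of two with $N_n^{d-1}q_n\ge e^{n^{3/2}}$, and let $t_n=L_n/N_n$. For $\rho\in\{2L_n,3L_n\}$, let $\Pi_n(\rho)$ be the set of $x\in t_n\Z^d$ such that $|x|=\rho$ and exactly one coordinate of $x$ has modulus $\rho$. For such $x$, let $e_x$ be the outer unit normal of $[-\rho,\rho]^d$ at $x$. We define the shell, wall, doors and sieve of generation $n$ by
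\begin{align*}
\Sigma_n&=\{x:2L_n\le|x|\le2L_n+\ell_n\},\\
\mathsf A_n&=\Sigma_n\setminus\textstyle\bigcup_{x\in\Pi_n(2L_n)}B(x,20\ell_n),\\
\mathsf D_n&=\textstyle\bigcup_{x\in\Pi_n(2L_n)}B(x,21\ell_n),\\
\mathsf S_n&=\{x:3L_n\le|x|<3L_n+n^2\}\setminus\textstyle\bigcup_{x\in\Pi_n(3L_n)}T_n(x,e_x),
\end{align*}
except that $\mathsf S_n=\emptyset$ for $n<n_1$. All four sets lie in $B(0,4L_n-1)$ and have the symmetries of the cube, and $\Sigma_n\subseteq\mathsf A_n\cup\mathsf D_n$. We place a copy of them at each center:
\[
\A_n=\Xi_n+\mathsf A_n,\qquad\D_n=\Xi_n+\mathsf D_n,\qquad\U_n=\U_{n-1}\cup\A_n\cup(\Xi_n+\mathsf S_n).
\]

Let us check that the recursion is well defined. A first moment bound gives
\begin{equation}\label{eq:sparse}
\P\big[\Xi_n+(\mathsf A_n\cup\mathsf S_n)\text{ meets }B(0,\ell_n)\big]\le C2^{-n^3}.
\end{equation}
Hence $\P[0\in\U_{n-1}]\le\min\{\varepsilon,\frac12\}$. By Harris' inequality, \eqref{eq:law} and \ref{V6}, it follows that $q_n\ge e^{-Cn^2}$. Therefore
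\begin{equation}\label{eq:N}
e^{n^{3/2}}\le N_n^{d-1}q_n\le2^de^{n^{3/2}},\qquad e^{cn^{3/2}}\le N_n\le e^{Cn^2}.
\end{equation}
In particular $t_n/\ell_n$ is a power of two, and it is at least $2^{n^3-Cn^2}$.

Finally, write $\D_{m,n}=\bigcap_{m<i\le n}\D_i$, which is $\Z^d$ if $m=n$. The set of obstacles is
\begin{equation}\label{eq:O}
\Ob=\bigcup_{n>n_0}\big(\A_n\cap\D_{n_0,n-1}\big)\ \cup\ \bigcup_{m>n_0}\big(\U_m\cap\D_{m,m^2}\big).
\end{equation}
Note that $\Ob\subseteq\bigcup_n\U_n$. To prove percolation at level $u_\circ$ we will avoid this larger set.

\subsection{A decoupling inequality}

We approach $u_\circ$ from above, and set
\[
u_\nu=u_\circ+2^{-\nu},\qquad\W_\nu=\V^{u_\nu}\setminus\U_{\lfloor\nu\rfloor}.
\]
Being the intersection of two independent positively associated sets, $\W_\nu$ is positively associated.

\begin{proposition}[Decoupling inequality]\label{prop:dec}
Let $n>n_0$, $\nu\in\{n-\frac12,n\}$ and $k\le2^{n^3/2}$. Let $E_1,\dots,E_k$ be decreasing events for subsets of $\Z^d$. Suppose that they depend on sets of diameter at most $40\ell_n$ whose mutual distances exceed $8L_{n-1}$. Then
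\[
\P\Big[\V^{u_\nu}\setminus\U_{n-1}\in\bigcap_{i=1}^kE_i\Big]\le\prod_{i=1}^k\P[\W_{\nu-1/2}\in E_i]+e^{-2^n}.
\]
\end{proposition}

The proof is given in Appendix \ref{SA}.

\section{Proof of Theorem \ref{thm:main}}
\label{S3}

\subsection{Auxiliary results}

We will call a box good if it contains a dense set of sites between which the effective resistance is bounded. Put $\Gamma=2^{n_0}(13L_{n_0})^{d/2}$ and
\[
\vartheta_\nu=\theta-\delta+\frac1\nu,\qquad\tau_\nu=\Big(2-\frac1\nu\Big)\Gamma,\qquad\sigma_n=2^{-n}\Gamma,\qquad\sigma_{n-1/2}=2^{-n/2}\Gamma .
\]
For $\nu\in\{n-\frac12,n\}$ one has
\begin{equation}\label{eq:room}
\vartheta_\nu\le(1-n^{-3})\vartheta_{\nu-1/2},\qquad\tau_\nu\ge\tau_{\nu-1/2}+n^{-3}\Gamma .
\end{equation}

\begin{definition}\label{def:good}
A vertex $x\in\LL_\nu$ is $\nu$-good for $W\subseteq\Z^d$ if there is a set $\Delta\subseteq W\cap Q_\nu^+(x)$, called a core, with the following properties.
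\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $|\Delta\cap Q_\nu(y)|\ge\vartheta_\nu L_\nu^d$ for each of the $3^d$ vertices $y\in\LL_\nu\cap Q^+_\nu(x)$.
\item\label{G2} For every $f:\Z^d\to\R$ there is $\mu\in\R$ such that
\[
\frac1{|\Delta|}\sum_{z\in\Delta}(f(z)-\mu)^2\le\sigma_\nu^2\|f\|^2_{W\cap B(x,6L_\nu)},\qquad
\max_{z\in\Delta}|f(z)-\mu|\le\tau_\nu\|f\|_{W\cap B(x,6L_\nu)} .
\]
\end{enumerate}
Otherwise $x$ is $\nu$-bad for $W$.
\end{definition}

Being good is increasing in $W$ and depends only on $W\cap B(x,6L_\nu)$. Taking for $f$ the indicator of a component of this set, we see that a core lies in a single component. Let $p_\nu$ be the probability that $0$ is $\nu$-bad for $\W_\nu$.

\begin{proposition}[Good boxes are typical]\label{prop:good}
For a suitable choice of $L_{n_0}$ and $n_1$,
\begin{equation}\label{eq:p}
p_n\le n^{-11d}\quad(n\ge n_0),\qquad p_{n-1/2}\le2^{-n^4/6}\quad(n>n_0).
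\end{equation}
\end{proposition}

\begin{proposition}[Absence of long paths above $u_\circ$]\label{prop:block}
Let $u>u_\circ$. For all large $m$, the probability that the origin is connected to distance $\ell_{m^2+1}$ in $\V^u\setminus\Ob$ is at most $\exp(-m^{10}/2)$.
\end{proposition}

\begin{proposition}[Decay of covariances]\label{prop:cov}
As $|x|\to\infty$,
\[
\Cov(\one_{0\in\Ob},\one_{x\in\Ob})\le|x|^{-2d}\exp\big(O((\log|x|)^{3/4})\big).
\]
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:bern} given Propositions \ref{prop:good}--\ref{prop:cov}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By \eqref{eq:O}, the set $\Ob$ is an increasing function of $(\Xi_n)_{n>n_0}$ which commutes with the automorphisms of $\Z^d$. This gives invariance and, by Harris' inequality, positive association. The density bound was noted after \eqref{eq:sparse}, and the covariance bound is Proposition \ref{prop:cov}.

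(b) Write $W=\V^{u_\circ}\setminus\Ob$. By \eqref{eq:p} and \eqref{eq:sparse}, with probability tending to one, $0$ is $n$-good for $\W_n$ and no wall or sieve of a generation larger than $n$ meets $B(0,6L_n)$. On this event $0$ is $n$-good for $W$. Let $\Delta$ be a core. By \ref{G1} its diameter exceeds $L_n$, so for each $x\in\Delta$ it has a point outside $B(x,L_n/2)$. Hence \ref{G2} gives
\begin{equation}\label{eq:trans}
|f(x)|\le4\Gamma\|f\|_W\qquad\text{for all $f$ supported in }B(x,L_n/2).
\end{equation}
This holds for at least $(\theta-\delta)L_n^d$ sites $x\in Q_n(0)$. By translation invariance, \eqref{eq:trans} holds at $x=0$ with probability at least $\theta-\delta-o(1)$. These events decrease in $n$, and on their intersection the component of the origin is transient. This proves the first claim. Since $0<\theta_W\le\theta$ and $\theta-\delta\ge\frac56\theta$, the cores also provide local giants.

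(c) By \eqref{eq:growth} we have $\log\ell_{m^2+1}=O(m^8)$. Proposition \ref{prop:block} therefore shows that the origin is connected to distance $R$ with probability at most $\exp(-(\log R)^{6/5})$, for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
Attach independent exponential variables of mean one to the sites, and let $\V^u$ consist of the sites whose variable exceeds $u$. Then \eqref{eq:law} and \ref{V6} hold with $|K|$ in place of $\C(K)$, and \ref{V1}, \ref{V4}, \ref{V5} are immediate. Properties \ref{V2} and \ref{V3} are classical, see \cite{GM90} and \cite[Sections 7.4 and 8.3]{Gr99}. Nothing else about $\V^u$ is used.
\end{proof}

\section{Proof of Proposition \ref{prop:good} (good boxes are typical)}
\label{S4}

The induction alternates between two steps. From $L_{n-1}$ to $\ell_n$ no obstacles are added, and the probability of being bad drops sharply. From $\ell_n$ to $L_n$ we may then assume that all boxes are good, and it remains to cross the new walls and sieves.

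\subsection{Proof of Proposition \ref{prop:good} given two auxiliary results}
\label{S4.1}

\begin{lemma}\label{lem:A}
Let $n>n_0$. If $p_{n-1}\le(n-1)^{-11d}$, then $p_{n-1/2}\le2^{-n^4/6}$.
\end{lemma}

\begin{lemma}\label{lem:B}
Let $n>n_0$. If \eqref{eq:p} holds for all indices $\nu\le n-\frac12$, then $p_n\le n^{-11d}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:good}]
It suffices to choose $L=L_{n_0}$ such that $p_{n_0}\le n_0^{-11d}$. By \ref{V2} we may assume that $u_{n_0}<u_*$ and $\theta(u_{n_0})>\vartheta_{n_0}$. Let $\Delta$ be the set of sites of $Q^+_{n_0}(0)$ which lie in an infinite component of $\W_{n_0}=\V^{u_{n_0}}$. As $L\to\infty$, with probability tending to one, \ref{G1} holds by the ergodic theorem, and $\Delta$ lies in one component of $\W_{n_0}\cap B(0,6L)$ by \ref{V3}, applied with $3L$. In that case any two points of $\Delta$ are joined there by a path of at most $(13L)^d=\sigma_{n_0}^2$ steps, which gives \ref{G2}.
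\end{proof}

\subsection{Gluing cores}

Let $\X$ be the set of sites which lie in a component of $\V^{u_\circ}$ with at least $r$ points, where $r=r(d,u_\circ,\varepsilon)$ is such that $\P[0\in\X]\le\theta+\delta/2$. Call $y\in\LL_\nu$ \emph{crowded} if $|\X\cap Q_\nu(y)|>(\theta+\delta)L_\nu^d$. By \ref{V4} and Chebyshev's inequality,
\begin{equation}\label{eq:crowd}
\P[y\in\LL_\nu\text{ is crowded}]\le C/L_\nu .
\end{equation}
Since $(\theta-\delta)L_{n_0}^d\ge r$ and $2(\theta-\delta)-(\theta+\delta)\ge\theta/2$, we have the following.
\begin{equation}\label{eq:overlap}
\parbox{0.84\textwidth}{Let $y\in\LL_\nu$ be uncrowded. Suppose that each of two sets lies in a component of $\V^{u_\circ}$ and has at least $(\theta-\delta)L_\nu^d$ points in $Q_\nu(y)$. Then they have at least $\theta L_\nu^d/2$ points in common.}
\end{equation}

\begin{lemma}\label{lem:glue}
Let $W\subseteq\V^{u_\circ}$. Let $Y\subset\LL_\nu$ be a finite nonempty set of uncrowded vertices which are $\nu$-good for $W$, with cores $\Delta_y$, and put $\Delta(Y)=\bigcup_{y\in Y}(\Delta_y\cap Q_\nu(y))$. Given $f$, let $g(y)$ be the number $\mu$ provided by \ref{G2} at $y$. Write $\|f\|$ for the seminorm of $f$ on $W\cap\bigcup_{y\in Y}B(y,6L_\nu)$, and $\|g\|_Y$ for that of $g$ in the lattice $\LL_\nu$. Then, for every $\mu\in\R$,
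\begin{align}
\|g\|_Y&\le C\sigma_\nu\|f\|,\label{eq:g1}\\
\max_{\Delta(Y)}|f-\mu|&\le\tau_\nu\|f\|+\max_Y|g-\mu|,\label{eq:g2}\\
\frac1{|\Delta(Y)|}\sum_{\Delta(Y)}(f-\mu)^2&\le\frac C{|Y|}\Big(\sigma_\nu^2\|f\|^2+\sum_Y(g-\mu)^2\Big).\label{eq:g3}
\end{align}
\end{lemma}

\begin{proof}
The balls $B(y,6L_\nu)$ have bounded overlap and $|\Delta_y|\le3^dL_\nu^d$. Hence \ref{G2} gives
\begin{equation}\label{eq:local}
\sum_{y\in Y}\sum_{z\in\Delta_y}(f(z)-g(y))^2\le CL_\nu^d\sigma_\nu^2\|f\|^2 .
\end{equation}
For neighbors $y,y'\in Y$, \ref{G1} and \eqref{eq:overlap} show that $|\Delta_y\cap\Delta_{y'}|\ge\theta L_\nu^d/2$. Average the inequality
\[
(g(y)-g(y'))^2\le2(f(z)-g(y))^2+2(f(z)-g(y'))^2
\]
over $z$ in this intersection, sum over $y,y'$ and use \eqref{eq:local}. This proves \eqref{eq:g1}. The bound \eqref{eq:g2} is the triangle inequality. Finally, \eqref{eq:g3} follows from \eqref{eq:local} and $|\Delta(Y)|\ge\theta|Y|L_\nu^d/2$.
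\end{proof}

\subsection{Proof of Lemma \ref{lem:A}}

Consider the $(3n^{10})^d$ vertices of $\LL_{n-1}\cap Q^+_{n-1/2}(0)$, and call such a vertex bad if it is $(n-1)$-bad for $\W_{n-1/2}$. If more than $41^dn^4$ of them are bad, then there are $n^4$ bad ones at mutual distances at least $21L_{n-1}$. By Proposition \ref{prop:dec} with $\nu=n-\frac12$, this has probability at most
\[
(3n^{10})^{dn^4}\big(p_{n-1}^{\,n^4}+e^{-2^n}\big)\le2^{-n^4}.
\]
By \eqref{eq:crowd} and \eqref{eq:growth}, the probability that one of the vertices is crowded is at most $Cn^{10d}2^{-n^4/5}$. The two bounds add up to at most $2^{-n^4/6}$.

Suppose that neither event occurs. Among the $3n^{10}$ layers of vertices orthogonal to $e_1$, one contains no bad vertex. Let $Y$ be the union of this layer and of all rows in direction $e_1$ without bad vertices. Then $Y$ is connected and misses at most $Cn^{14}\le n^{-3}n^{10d}$ vertices. By \eqref{eq:room}, $\Delta(Y)$ satisfies \ref{G1} with index $n-\frac12$. Given $f$, let $\mu$ be any value of $g$ on $Y$. By connectedness and \eqref{eq:g1},
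\[
\max_Y|g-\mu|\le|Y|^{1/2}\|g\|_Y\le Cn^{5d}2^{-n}\Gamma\|f\| .
\]
Now \eqref{eq:g2}, \eqref{eq:g3} and \eqref{eq:room} give \ref{G2} with index $n-\frac12$.\qed

\subsection{Connections in half-spaces}

In order to use a channel, we have to attach its ends to the cores on either side of the sieve. For $z\in\Z^d$ and a unit vector $e$, let $y_\nu(z,e)$ be the vertex $y\in\LL_\nu$ with $z+10L_\nu e\in Q_\nu(y)$. We say that $(z,e)$ is \emph{$n$-attached} in $W$ if $z\in W$ and there is a set $\Delta\subseteq W\cap Q_{n-1/2}(y_{n-1/2}(z,e))$ with $|\Delta|\ge(\theta-\delta)\ell_n^d$ such that
\begin{equation}\label{eq:att}
\max_\Delta|f-f(z)|\le n^{3/2}\Gamma\,\|f\|_{W\cap\HH(z,e)\cap B(z,12\ell_n)}\qquad\text{for all }f .
\end{equation}
This property is increasing in $W$.

\begin{lemma}\label{lem:half}
There is $n_1$, depending only on $d$, $n_0$ and $L_{n_0}$, with the following property. If $n\ge n_1$ and \eqref{eq:p} holds for all indices $\nu\le n-1$, then every pair $(z,e)$ is $n$-attached in $\W_{n-1/2}$ with probability at least $\exp(-n^{5/4})$.
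\end{lemma}

\begin{proof}
Write $y_\nu=y_\nu(z,e)$ and $\nu'=\nu+\frac12$, and let $\|f\|$ be the seminorm in \eqref{eq:att} for $W=\W_{n-1/2}$. For $n_0\le\nu\le n-1$, let $U_\nu$ be the smallest rectangular box of $\LL_\nu$ which contains $y_\nu$ and $\LL_\nu\cap Q_{\nu'}(y_{\nu'})$. With $k=L_{\nu'}/L_\nu$, its sides have between $k$ and $23k$ vertices. For $y\in U_\nu$ one has
\[
B(y,6L_\nu)\subseteq\HH(z,e)\cap B(z,12L_{\nu'}).
\]

Let $G$ be the event that, for each such $\nu$, all vertices of $U_\nu$ are $\nu$-good for $\W_\nu$. Let $G'$ be the event that none of them is crowded. By \eqref{eq:p} and \eqref{eq:crowd},
\[
\P[G^c]+\P[G'^c]\le C\sum_{i\ge n_0}\big(i^{-d}+2^{di^3-i^4/6}\big)\le\tfrac12 .
\]
Let $Z$ be the event that $\Xi_i\cap B(z,16L_i)=\emptyset$ for all $n_0<i<n$, so that $\P[Z]\ge\exp(-33^d\lambda n)$. Given the interlacements, $G$ and $Z$ are both decreasing in the centers, while $G'$ is independent of $Z$. Harris' inequality therefore gives $\P[G\cap G'\cap Z]\ge\frac12\P[Z]$.

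On $Z$, no wall or sieve of a generation $i$ with $\lfloor\nu\rfloor<i<n$ meets $B(z,12L_{\nu'})$. Thus on $G\cap G'\cap Z$ the vertices of $U_\nu$ are $\nu$-good for $\W_{n-1/2}$. Lemma \ref{lem:lattice} with $j=1$, \eqref{eq:g1} and \eqref{eq:g2} show that the oscillation of any $f$ on $\Delta(U_\nu)$ is at most $C\Gamma\|f\|$. By \eqref{eq:overlap} at $y_{\nu'}$, consecutive sets $\Delta(U_\nu)$ and $\Delta(U_{\nu'})$ intersect. There are at most $2n$ of these sets, and the first one meets $Q_{n_0}(y_{n_0})$. Hence the following event $H$ occurs: there are a site $x_0\in\HH(z,e)\cap B(z,11L_{n_0})$ and a set $\Delta\subseteq\W_{n-1/2}\cap Q_{n-1/2}(y_{n-1/2})$ with $|\Delta|\ge(\theta-\delta)\ell_n^d$, such that $\max_\Delta|f-f(x_0)|\le Cn\Gamma\|f\|$ for all $f$.

Given the centers, $H\cap Z$ is increasing in $\V^{u_{n-1/2}}$. By \ref{V1} and \eqref{eq:law},
\[
\P\big[H\cap Z\cap\{B(z,11L_{n_0})\subseteq\V^{u_{n-1/2}}\}\big]\ge\tfrac12\exp\big(-33^d\lambda n-u_*(23L_{n_0})^d\big).
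\]
On this event $z$ is joined to $x_0$ in $\W_{n-1/2}\cap\HH(z,e)\cap B(z,11L_{n_0})$ by at most $11dL_{n_0}\le\Gamma^2$ steps, so \eqref{eq:att} holds. We choose $n_1$ such that the last bound is at least $\exp(-n^{5/4})$ for all $n\ge n_1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}

We abbreviate $L=L_n$, $\ell=\ell_n$, $t=t_n$ and $b=n^{-12d}L$. By \eqref{eq:N}, both $t/\ell$ and $b/t$ exceed $100$. By \emph{new obstacles} we mean the walls and sieves of generation $n$.

\medskip\noindent\emph{Step 1: cells.}
Only centers in $B(0,7L)$ produce new obstacles in $B(0,3L)$. For each $i\le d$, list the hyperplanes $\{x_i=-L\}$ and $\{x_i=2L\}$, and for each $z\in\Xi_n\cap B(0,7L)$ the four hyperplanes $\{x_i=z_i\pm2L\}$, $\{x_i=z_i\pm3L\}$. Every new obstacle in $B(0,3L)$ lies within distance $\ell$ of a listed hyperplane that belongs to its own wall or sieve.

Call $\Xi_n$ \emph{generic} if any two parallel entries of the list are at distance at least $b$. A first moment bound over centers and pairs of centers shows that this fails with probability at most $Cn^{-12d}$. We condition on a generic $\Xi_n$. The hyperplanes then cut $[-L,2L]^d$ into a grid of open boxes, called \emph{cells}. Their sides are at least $b$, so there are at most $3n^{12d}$ of them in each direction.

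For a cell $P$, let $Y_P$ be the set of vertices of $\LL_{n-1/2}$ at distance at least $8\ell$ from the complement of $P$. It is a rectangular box, and $B(y,6\ell)$ contains no new obstacles if $y\in Y_P$. The union $Y=\bigcup_PY_P$ misses at most a fraction $Cn^{12d}\ell/L\le n^{-3}$ of the vertices of $\LL_{n-1/2}$ in each of the $3^d$ cubes of side $L$ that make up $Q_n^+(0)$.

By \eqref{eq:p} and \eqref{eq:crowd}, except with probability $C2^{dn^3-n^4/6}$,
\begin{equation}\label{eq:allgood}
\text{all vertices of $\LL_{n-1/2}\cap Q^+_n(0)$ are uncrowded and $(n-\tfrac12)$-good for $\W_{n-1/2}$.}
\end{equation}
On this event, those $y$ for which $B(y,6\ell)$ contains no new obstacles are $(n-\frac12)$-good for $\W_n$ as well. For them we use the notation $\Delta_y$ and $g(y)$ of Lemma \ref{lem:glue}, with $W=\W_n$. By \eqref{eq:room}, $\Delta(Y)$ satisfies \ref{G1} with index $n$. It remains to verify \ref{G2}.

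\medskip\noindent\emph{Step 2: links between cells.}
Let $P^-$ and $P^+$ be cells with a common $(d-1)$-dimensional face $F$. The hyperplane containing $F$ belongs to a unique center $z$ and radius $\rho\in\{2L,3L\}$. Let $e$ be the corresponding outer normal of $z+[-\rho,\rho]^d$, and label the cells so that $e$ points into $P^+$. The \emph{gates} of $F$ are the points of $F\cap(z+t\Z^d)$ at distance at least $t$ from the relative boundary of $F$. Their number is at least
\begin{equation}\label{eq:gates}
(b/t-3)^{d-1}\ge n^{-12d^2}N_n^{d-1}.
\end{equation}
For a gate $x$, the ball $B_x=B(x,20\ell)$ is at distance more than $\ell$ from all other listed hyperplanes. On the event \eqref{eq:allgood}, call $x$ a \emph{link} if there are $y^\pm\in Y_{P^\pm}\cap B_x$ such that
\begin{equation}\label{eq:link}
|g(y^+)-g(y^-)|\le n^2\Gamma\|f\|_{\W_n\cap B_x}\qquad\text{for all }f .
\end{equation}

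All faces of the cube $z+[-\rho,\rho]^d$ lie in listed hyperplanes. Hence $F$ is either contained in a face of this cube, or its relative interior is disjoint from the cube. In the second case $B_x$ contains no new obstacles. The same is true in the first case if $\rho=2L$, since $B_x$ has then been cut out of the wall, and also if $\rho=3L$ and $n<n_1$. In all these situations every gate is a link: take $y^\pm=y_{n-1/2}(x,\pm e)$ and apply \eqref{eq:g1} to the row of $21$ vertices from $y^-$ to $y^+$.

In the remaining situation $F$ lies on a sieve, and the new obstacles in $B_x$ are the sites $x'$ with $0\le(x'-x)\cdot e<n^2$ outside the channel $T_n(x,e)$. Let $E_x$ be the following increasing property of a set $W$, which depends only on $W\cap B_x$:
\[
T_n(x,e)\subseteq W,\quad\text{and both $(x-e,-e)$ and $(x+n^2e,e)$ are $n$-attached in $W$.}
\]
Suppose that $E_x$ holds for $\V^{u_n}\setminus\U_{n-1}$. The channel and the two half-balls in \eqref{eq:att} contain no new obstacles, so $E_x$ holds for $\W_n$. Put $y^-=y_{n-1/2}(x-e,-e)$ and $y^+=y_{n-1/2}(x+n^2e,e)$. By \eqref{eq:overlap}, the two sets $\Delta$ in \eqref{eq:att} meet $\Delta_{y^-}$ and $\Delta_{y^+}$, respectively. Therefore
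\[
|g(y^+)-g(y^-)|\le\big(4\Gamma+2n^{3/2}\Gamma+\sqrt{n^2+1}\,\big)\|f\|_{\W_n\cap B_x},
\]
and $x$ is a link.

The set $\W_{n-1/2}$ is independent of $\Xi_n$. By positive association, \eqref{eq:law} and Lemma \ref{lem:half}, it has the property $E_x$ with probability at least
\[
q_n\exp\big(-2^{1/2-n}n^2-2n^{5/4}\big)\ge q_ne^{-3n^{5/4}}.
\]
By \eqref{eq:gates} and \eqref{eq:N}, we can select $8^n$ disjoint groups of $\lceil n^2e^{3n^{5/4}}/q_n\rceil\le e^{Cn^2}$ gates each. Apply Proposition \ref{prop:dec} with $\nu=n$ to the complements of the $E_x$. For a given group, the probability that no $E_x$ holds for $\V^{u_n}\setminus\U_{n-1}$ is at most $e^{-n^2}+e^{-2^n}$.

We sum over the groups and the faces, and add the probabilities from Step 1. This shows that, with probability at least $1-n^{-11d}$, the set $\Xi_n$ is generic, \eqref{eq:allgood} holds, and every face between two cells has at least $8^n$ links.

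\medskip\noindent\emph{Step 3: verification of \ref{G2}.}
We work on the event just described. Fix $f$, and write $\|f\|=\|f\|_{\W_n\cap B(0,6L)}$ and $g_P=g_{Y_P}$. We apply Lemma \ref{lem:lattice} to $Y_P$ with $k=t/(4\ell)$ and $K=3L/\ell$. Since $d\ge3$, \eqref{eq:N} gives $K^2/k^d\le8^{-n}$. With $j=1$ and \eqref{eq:g1} we obtain
\begin{equation}\label{eq:incell}
\max_{Y_P}|g-g_P|\le C2^{-n/2}\Gamma\|f\| .
\end{equation}

Next consider $8^n$ links of a face between $P^-$ and $P^+$. The balls $B_x$ are disjoint, and the corresponding vertices $y^-$ have mutual distances at least $t/2=2k\ell$, as do the vertices $y^+$. Average the inequality
\[
|g_{P^+}-g_{P^-}|\le|g_{P^+}-g(y^+)|+|g(y^+)-g(y^-)|+|g(y^-)-g_{P^-}|
\]
over the links. By the Cauchy--Schwarz inequality, Lemma \ref{lem:lattice} with $j=8^n$, \eqref{eq:g1} and \eqref{eq:link}, the result is at most $Cn^28^{-n/2}\Gamma\|f\|$. Any two cells are at most $3dn^{12d}$ steps apart. Thus, if $\mu$ is one of the numbers $g_P$, then
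\begin{equation}\label{eq:across}
\max_P|g_P-\mu|\le n^{13d}8^{-n/2}\Gamma\|f\| .
\end{equation}

By \eqref{eq:g2}, \eqref{eq:incell}, \eqref{eq:across} and \eqref{eq:room}, we have $\max_{\Delta(Y)}|f-\mu|\le\tau_n\|f\|$. The first bound of Lemma \ref{lem:lattice} and \eqref{eq:g1} give $\sum_P\sum_{Y_P}(g-g_P)^2\le CK^2\Gamma^2\|f\|^2$. Since $|Y|\ge k^d$, \eqref{eq:g3} and \eqref{eq:across} yield
\[
\frac1{|\Delta(Y)|}\sum_{\Delta(Y)}(f-\mu)^2\le Cn^{26d}8^{-n}\Gamma^2\|f\|^2\le\sigma_n^2\|f\|^2 .
\]
Hence $0$ is $n$-good for $\W_n$.\qed

\section{Proof of Proposition \ref{prop:block} (absence of long paths above $u_\circ$)}
\label{S5}

Call a path \emph{$n$-long} if its diameter is at least $\ell_{n+1}$. Put $M_n=(n+1)^{10}=\ell_{n+1}/L_n$. An \emph{$n$-chain} is a self-avoiding path of $M_n$ vertices in $\LL_n$. For every $n$-long path there is an $n$-chain such that the path visits $Q_n(x)$ for each vertex $x$ of the chain. At most $(2d)^{M_n}$ chains start at a given vertex, and each contains at least $25^{-d}M_n$ vertices at mutual distances at least $13L_n$.

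\subsection{Long paths pass through nested doors}

We define \emph{leaky} vertices recursively. No vertex of $\LL_{n_0}$ is leaky. For $n>n_0$, a vertex $x\in\LL_n$ is leaky if $\Xi_n\cap Q_n(x)=\emptyset$, or if an $(n-1)$-chain of leaky vertices starts in $B(x,5L_n)$. By induction, this event depends only on the centers in $B(x,6L_n)$.

\begin{lemma}\label{lem:leaky}
For $n\ge n_0$, an $n$-chain of leaky vertices starts at a given vertex with probability at most $e^{-M_n}$.
\end{lemma}

\begin{proof}
This is clear for $n=n_0$. If it holds for $n-1$, then a vertex of $\LL_n$ is leaky with probability at most
\[
e^{-\lambda}+(11n^{10}2^{n^3})^de^{-n^{10}}\le2e^{-\lambda}.
\]
Vertices at mutual distances at least $13L_n$ are leaky independently. A union bound over chains and \eqref{eq:lambda} conclude the proof.
\end{proof}

\begin{lemma}\label{lem:door}
Let $n>n_0$. Suppose that an $n$-long path avoids $\Ob$ and visits $Q_n(x)$ for some non-leaky $x\in\LL_n$. Then it has an $(n-1)$-long subpath inside $\D_n$.
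\end{lemma}

\begin{proof}
Let $\mathcal F_n=\bigcap_{n_0<i\le n}(\Xi_i+\Sigma_i)$. We first show, by induction on $n\ge n_0$, that every $n$-long path $\pi$ which visits $Q_n(x)$ for a non-leaky $x$ meets $\mathcal F_n$. This is trivial for $n=n_0$. For $n>n_0$, pick $z\in\Xi_n\cap Q_n(x)$. The path $\pi$ has a point at distance less than $L_n$ from $z$, and another one at distance at least $4L_n$. It therefore has an $(n-1)$-long subpath $\pi'$ inside $z+\Sigma_n\subseteq B(x,4L_n)$. Since $x$ is not leaky, $\pi'$ visits $Q_{n-1}(x')$ for some non-leaky $x'\in\LL_{n-1}$. Hence $\pi'$ meets $\mathcal F_{n-1}$, and so $\pi$ meets $\mathcal F_n$.

Now let $\pi$ avoid $\Ob$, and let $\pi'$ be as above. We have $\A_n\cap\mathcal F_{n-1}\subseteq\Ob$. Indeed, if $y$ belongs to this set and $i$ is minimal with $y\in\A_i$, then $y\in\D_{n_0,i-1}$, because $\Sigma_j\subseteq\mathsf A_j\cup\mathsf D_j$ for all $j$. Since $\pi'$ meets $\mathcal F_{n-1}$, it is not contained in $\A_n$. Thus it meets $B(z+w,20\ell_n)$ for some $w\in\Pi_n(2L_n)$. As $\pi$ is not contained in the door $B(z+w,21\ell_n)$, it has a subpath of diameter at least $\ell_n$ inside this door.
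\end{proof}

\subsection{Sieves are closed above $u_\circ$}

By monotonicity we may assume that $u\in(u_\circ,u_*]$.

\begin{lemma}\label{lem:sieve}
For all large $m$ and all $R\ge L_m$, the set $(\V^u\setminus\U_m)\cap B(0,R)$ contains an $m$-long path with probability at most $2(5R)^de^{-M_m}$.
\end{lemma}

\begin{proof}
Let $m\ge n_1$, and let $\kappa\ge cm^2/\log m$ be the capacity of a channel of generation $m$. Call such a channel open if it is contained in $\V^u\setminus\U_{m-1}$. By \eqref{eq:law}, this has probability $q=q_me^{-(u-u_\circ)\kappa}$. A sieve has at most $CN_m^{d-1}$ channels. By \eqref{eq:N}, the expected number $\beta$ of its open channels satisfies
\[
\beta\le C\exp\big(m^{3/2}-(u-u_\circ)\kappa\big)\le e^{-\lambda}
\]
for large $m$. Moreover, $j\le M_m$ channels at mutual distances at least $L_m$ are all open with probability at most $2q^j$. Indeed, $\U_{m-1}$ is independent on these channels, and by \ref{V6} the capacity of their union is at least $j\kappa-C(M_mm^2)^2/L_m$.

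Fix an $m$-chain, and vertices $x_1,\dots,x_k$ on it at mutual distances at least $13L_m$, where $k\ge25^{-d}M_m$. Let $I$ be the set of $i$ such that $\Xi_m\cap Q_m(x_i)\ne\emptyset$, and for $i\in I$ let $z_i$ be the lexicographically first center in this cube. An $m$-long path in $\V^u\setminus\U_m$ which visits all the $Q_m(x_i)$ has to cross the sieve around each $z_i$, and can only do so by running through a whole channel. Thus each of these sieves has an open channel.

The sieves are at mutual distances at least $4L_m$. Given $\Xi_m$, the last event therefore has probability at most $2\beta^{|I|}$, and
\[
\E\big[2\beta^{|I|}\big]\le2(e^{-\lambda}+\beta)^k\le2(2e^{-\lambda})^k .
\]
It remains to sum over the chains starting in $B(0,2R)$ and to use \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $R=\ell_{m^2+1}$. Consider the event that, for each $n$ with $m<n\le m^2$, no $n$-chain of leaky vertices starts in $B(0,2R)$, and that $(\V^u\setminus\U_m)\cap B(0,R)$ contains no $m$-long path. By Lemmas \ref{lem:leaky} and \ref{lem:sieve}, it fails with probability at most $(m^2+2)(5R)^de^{-m^{10}}$. Since $\log R=O(m^8)$, this is at most $\exp(-m^{10}/2)$ for large $m$.

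Suppose that the event occurs and that the origin is connected to distance $R$ in $\V^u\setminus\Ob$. Then $(\V^u\setminus\Ob)\cap B(0,R)$ contains an $m^2$-long path. Applying Lemma \ref{lem:door} successively for $n=m^2,m^2-1,\dots,m+1$, we find an $m$-long subpath inside $\D_{m,m^2}$. This subpath is vacant and avoids $\Ob\supseteq\U_m\cap\D_{m,m^2}$. Hence it lies in $\V^u\setminus\U_m$, which is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:cov} (decay of covariances)}
\label{S6}

By \eqref{eq:scales} and \eqref{eq:N},
\[
\P[0\in\D_i]\le\lambda L_i^{-d}|\mathsf D_i|\le CN_i^{d-1}(\ell_i/L_i)^d\le2^{-di^3+Ci^2}.
\]
Since the generations are independent, it follows that
\begin{equation}\label{eq:doors}
\P[0\in\D_{m,n}]\le2^{-\frac d4(n^4-m^4)+Cn^3},\qquad n_0\le m\le n .
\end{equation}

Let $|x|$ be large, and define $n$ by $8L_n<|x|\le8L_{n+1}$. Let $\Ob^-$ be the union of those terms in \eqref{eq:O} which involve only generations up to $n$, and put $\Ob^+=\Ob\setminus\Ob^-$. The event $\{0\in\Ob^-\}$ is determined by the centers of generation at most $n$ in $B(0,4L_n)$. These centers have no influence on whether $x$ belongs to $\Ob^-$ or to $\Ob^+$. The same holds with the roles of $0$ and $x$ exchanged. Consequently,
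\[
\Cov(\one_{0\in\Ob},\one_{x\in\Ob})=\Cov(\one_{0\in\Ob^+},\one_{x\in\Ob^+})\le\P[0,x\in\Ob^+].
\]

Put $k=\lfloor n^{2/3}\rfloor\ge n_0$. The terms $\A_i\cap\D_{n_0,i-1}$ with $i>n$ are contained in $\D_{k,n}$, and so are the terms $\U_m\cap\D_{m,m^2}$ with $m\le k$ and $m^2>n$. Therefore
\[
\Ob^+\subseteq\D_{k,n}\cup\bigcup_{m>k}\D_{m,m^2}.
\]
The events $\{0\in\D_{k,n}\}$ and $\{x\in\D_{k,n}\}$ are independent. By \eqref{eq:doors},
\[
\P[0,x\in\Ob^+]\le\P[0\in\D_{k,n}]^2+2\sum_{m>k}\P[0\in\D_{m,m^2}]\le2^{-\frac d2n^4+Cn^3}+2^{-cn^{16/3}} .
\]
By \eqref{eq:growth} we have $\log_2|x|=\frac14n^4+O(n^3)$, and the claim follows.\qed

\appendix

\section{Proofs of Lemma \ref{lem:lattice} and Proposition \ref{prop:dec}}
\label{SA}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
The first bound is the Poincar\'e inequality for a box. It implies that, for every nonempty $V\subseteq U$,
\begin{equation}\label{eq:avg}
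(g_V-g_U)^2\le K^2|V|^{-1}\|g\|_U^2 .
\end{equation}
Choose cubes $U_i\subseteq U$ of side $k$ with $y_i\in U_i$. They are disjoint. Interpolate between $\{y_i\}$ and $U_i$ by nested cubes of sides $\min\{2^a,k\}$, $a\ge0$, and apply \eqref{eq:avg} to consecutive ones. Since $d\ge3$, this gives
\[
|g(y_i)-g_{U_i}|\le C\sum_{a\ge0}2^{-a(d-2)/2}\|g\|_{U_i}\le C\|g\|_{U_i}.
\]
The second bound now follows from $\sum_i\|g\|_{U_i}^2\le\|g\|_U^2$ and from \eqref{eq:avg} with $V=U_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
For $I\subseteq\Z^d$, let $\phi_i(I)=\P[\Z^d\setminus(I\cup\U_{n-1})\in E_i]$. This function is increasing and depends on the same set as $E_i$. The restrictions of $\U_{n-1}$ to these $k$ sets are independent, so the left-hand side equals $\E[\prod_i\phi_i(\I^{u_\nu})]$. We split off one factor at a time, using \ref{V5} with $\eta=2^{-n^3}$. All levels which appear are at most $(1+\eta)^ku_\nu\le u_{\nu-1/2}$, so the main term is at most $\prod_i\P[\W_{\nu-1/2}\in E_i]$. In each application the distance satisfies $s\ge L_{n-1}\ge2^{n^4/5}$, and we may take $r=40n^{10}s$. Each error is thus at most $e^{-\sqrt s}$, and their sum is at most $e^{-2^n}$.
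\end{proof}

\section{Proof of Proposition \ref{prop:opt}}

This is a static renormalization argument. For every $v$, the set $W^v=\V^v\setminus\Ob$ is positively associated, and its covariances at distinct sites are at most those of $\Ob$. If an increasing event $E$ depends on a finite set $A$, then $|W^v\cap A|-\one_E$ is increasing too. As in Newman \cite{Ne80}, it follows that two such events satisfy
\begin{equation}\label{eq:newman}
\Cov(\one_E,\one_{E'})\le\sum_{x\in A}\sum_{y\in A'}\Cov(\one_{x\in W^v},\one_{y\in W^v}).
\end{equation}

Let $\theta'=\theta_{W^u}$. Choose $r$ such that the set $\X'$ of sites in components of $W^u$ with at least $r$ points has density at most $\frac98\theta'$. Call a cube of side $L$ crowded if it contains more than $\frac54\theta'L^d$ points of $\X'$. By \eqref{eq:newman} and Chebyshev's inequality, this has probability $O(L^{-d})$.

Let $R_j=jR_{j-1}$ for $j>j_0$, where $j_0\ge144$ is large, and fix $u'>u$. Call $x\in R_j\Z^d$ good if a component of $W^{u'}\cap B(x,6R_j)$ has at least $(\frac34+j^{-1/2})\theta'R_j^d$ points in each of the cubes $x+R_jy+[0,R_j)^d$, $y\in\{-1,0,1\}^d$. Let $\pi_j$ be the probability that $0$ is not good.

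Consider the $(3j)^d$ vertices of $R_{j-1}\Z^d$ in $[-R_j,2R_j)^d$. Suppose that none of their cubes is crowded, and that no two bad vertices are at distance $14R_{j-1}$ or more. As in the proof of Lemma \ref{lem:A}, all but $O(j)$ of the vertices then belong to one connected set of good vertices. The components of neighboring good vertices intersect, because $2\cdot\frac34>\frac54$. The relative loss of density is $O(j^{1-d})=o(j^{-3/2})$, so $0\in R_j\Z^d$ is good. With $\gamma=\min\{a-2d,d\}$, \eqref{eq:newman} therefore yields
\[
\pi_j\le(3j)^{2d}\big(\pi_{j-1}^2+O(R_{j-1}^{-\gamma})\big),
\]
uniformly in $u'$. Hence the bound $\pi_j\le j^{-3d}$ propagates, provided that $j_0$ and $R_{j_0}$ are large. Since $W^u$ has local giants, and $\pi_{j_0}$ is continuous in $u'$, this bound holds at $j=j_0$ for a suitable large $R_{j_0}$ and some $u'>u$. By translation invariance, the component of the origin in $W^{u'}$ then has at least $\frac34\theta'R_j^d$ points with probability at least $\frac34\theta'(1-\pi_j)$. Letting $j\to\infty$ shows that $W^{u'}$ percolates.\qed

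\end{document}
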